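\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sinv}{\Sigma_{\mathrm{inv}}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
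\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Classification of Invariant Spinors on Spheres]{A Short Proof of the Classification of Invariant Spinors on Homogeneous Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola, Hofmann and Lawn determined the invariant spinors for the nine transitive actions on spheres, and the equations these spinors satisfy. We give a short proof of their theorem. One formula describes the Levi-Civita connection on the complex, quaternionic and octonionic spheres, and one algebraic criterion yields the generalized Killing spinors together with their eigenvalues. On $S^{15}=\Spin(9)/\Spin(7)$ the invariant spinor becomes the inclusion $\R^8\to\R^{16}$, and its $3$-form is computed by a trace. We also correct an auxiliary non-existence statement for $\Sp(n)\U(1)$, which fails exactly for the round metric.
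\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Riemannian geometries can be recognized by a spinor field solving a first order equation. Parallel spinors detect special holonomy \cite{Wan89}, and Killing spinors detect Einstein-Sasakian, nearly K\"ahler and nearly parallel $\G_2$-structures \cite{BFGK91}. Both are instances of \emph{generalized Killing spinors}, the non-zero solutions of $\nabla_u\psi=A(u)\cdot\psi$ with $A$ a symmetric endomorphism field. This last equation is difficult even on round spheres \cite{MS14}. On a homogeneous space, however, it turns into linear algebra once the spinor is required to be invariant.

The compact connected groups acting effectively and transitively on spheres form the nine families of Table \ref{tab:main} \cite{MS43}. The question of which actions lift to the spin structure was settled in \cite{DKL22}, and Agricola, Hofmann and Lawn \cite{AHL23} then classified the invariant spinors. Our purpose is to give a short proof of their main result. In its statement the spheres have dimension at least two, the metrics are those of Table \ref{tab:metrics}, and $\Omega=\sqrt{2a(n+1)(n+3)}$. A stated number of eigenvalues is attained for generic parameters and is never exceeded.

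\begin{theorem*}
For every invariant metric, the space $\Sinv$ of invariant spinors has the dimension listed in Table \ref{tab:main}. Moreover:
\begin{enumerate}[(1)]
\item On $(\SU(n+1)/\SU(n),g_{a,b})$, the space $\Sinv$ has a basis of generalized Killing spinors with two eigenvalues. They are associated to an invariant $\alpha$-Sasakian structure with $\alpha=\frac{\sqrt{a(n+1)}}{2b\sqrt n}$.
\item On $(\Sp(n)/\Sp(n-1),g_{\vec a})$, a basis of $\Sinv$ is $\{\sigma^m,\ y\wedge\sigma^m\}_{m=0}^{n-1}$, where $y=\xi_2+i\xi_3$ and $\sigma=-(\Phi_2+i\Phi_3)|_{\Hc}$ are formed from the $3$-Sasakian structure tensors. For $n=2$ there is a basis of generalized Killing spinors with four eigenvalues.
\item On $(\Sp(2)\Sp(1)/\Sp(1)\Sp(1),g_{a,b})$, the invariant spinor is a generalized Killing spinor with two eigenvalues.
\item The sphere $(\Sp(n)\U(1)/\Sp(n-1)\U(1),g_{a,b,c})$ has an invariant $\alpha$-Sasakian structure when $\alpha=\frac{a}{b\Omega}=\frac{a}{2c\Omega}$. For even $n$, the spinors $\sigma^{n/2}$ and $y\wedge\sigma^{n/2-1}$ form a basis of $\Sinv$. They are not associated to this structure, and for $n>2$ they are not generalized Killing spinors. For $n=2$ there is a basis of generalized Killing spinors with three eigenvalues.
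\item On the round spheres $\G_2/\SU(3)$ and $\Spin(7)/\G_2$, the space $\Sinv$ has a basis of Killing spinors.
\item On $(\Spin(9)/\Spin(7),g_{a,b})$, a unit invariant spinor $\psi$ and its $3$-form $\omega(u,v,w)=-2\langle(u\wedge v\wedge w)\cdot\psi,\psi\rangle$ satisfy
\begin{equation}\label{eq:spin9}
\nabla_u\psi=\frac{1}{8b\sqrt{2a}}\Big(\big((a-2b)u_{\V}-a\,u_{\Hc}\big)\ip\omega\Big)\cdot\psi ,
\end{equation}
where $u_{\V}$, $u_{\Hc}$ are the vertical and horizontal parts of $u$ for the Hopf fibration.
\end{enumerate}
\end{theorem*}

\begin{table}[ht]
\centering
\caption{Transitive Actions and Their Invariant Spinors}\label{tab:main}
\begin{tabular}{|l||l|l|l|}\hline
$G$ & Sphere & Isotropy group & $\dim_\C\Sinv$\\ \hline
$\SO(n+1)$ & $S^n$ & $\SO(n)$ & $0$\\
$\U(n+1)$ & $S^{2n+1}$ & $\U(n)$ & $0$\\
$\SU(n+1)$ & $S^{2n+1}$ & $\SU(n)$ & $2$\\
$\Sp(n)$ & $S^{4n-1}$ & $\Sp(n-1)$ & $2n$\\
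$\Sp(n)\Sp(1)$ & $S^{4n-1}$ & $\Sp(n-1)\Sp(1)$ & $1$ if $n=2$, otherwise $0$\\
$\Sp(n)\U(1)$ & $S^{4n-1}$ & $\Sp(n-1)\U(1)$ & $2$ if $n$ is even, otherwise $0$\\
$\G_2$ & $S^6$ & $\SU(3)$ & $2$\\
$\Spin(7)$ & $S^7$ & $\G_2$ & $1$\\
$\Spin(9)$ & $S^{15}$ & $\Spin(7)$ & $1$\\ \hline
\end{tabular}
\end{table}

Two comments on the statement are needed; both refer to the arXiv text of \cite{AHL23}. Item (5) is printed there with the numbers of spinors on $S^6$ and $S^7$ interchanged, and we follow the table and body of that paper. Also, \cite[\S4.4]{AHL23} asserts more than item (4), namely that for $n>2$ \emph{no} invariant spinor is a generalized Killing spinor. This is false for the round metric when $n$ is even. Theorem \ref{thm:u1} shows that the exception consists of one line of Killing spinors and occurs for no other metric.

The only earlier proof of the full theorem known to us is the original one. It proceeds from matrix commutators, computes a Nomizu map for each family, and evaluates it on the spinors in coordinates. The exceptional cases use bases of $\mathfrak g_2$, $\mathfrak{spin}(7)$ and $\mathfrak{spin}(9)$, and calculations in a spinor module of dimension $128$. We replace this by three observations. First, the three Hopf fibrations have Killing fields of the same shape, so the connection need only be found once (Proposition \ref{prop:connection}). Second, the generalized Killing spinors in (1)--(4) all satisfy one algebraic condition, which determines their eigenvalues (Corollary \ref{cor:gks}). Third, the spinor module of $S^{15}$ is $\Hom(\R^8,\R^{16})\otimes\C$, and the invariant spinor is the inclusion map (Section \ref{sec:spin9}). Apart from the list of actions, we use only general facts about Clifford algebras, spinor bundles and $\mathfrak{sl}_2$-modules.

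Several ingredients are taken from earlier work. Spinors fixed by $\SU(n)$, $\Sp(n)$ and $\G_2$ were counted by Wang \cite{Wan89}; we include direct proofs. The use of exterior forms for the classical spheres, and the weight count in Theorem \ref{thm:spK}, follow \cite{AHL23}. The condition in Corollary \ref{cor:gks} goes back to Friedrich and Kath \cite{FK90}. The four spinors on $S^7$ are modelled on the canonical and auxiliary spinors of \cite{AF10,AD20}, and the Killing spinor in Theorem \ref{thm:u1} is one of those listed by Hofmann \cite{Hof22}. Our description of $\mathfrak{spin}(9)$ is a form of the usual octonionic one \cite{Har90}. That the spinor on $S^{15}$ comes from the invariant element of $\R^8\otimes\R^8$ was observed, using triality, in a remark of \cite[\S5.3]{AHL23} credited to Semmelmann. Here we make that observation explicit enough to yield the $3$-form and the differential equation.

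Section \ref{sec:prelim} contains the connection formula and its two corollaries. Section \ref{sec:RC} proves item (1), Section \ref{sec:H} proves items (2)--(4), and Section \ref{sec:exc} proves items (5) and (6), each together with the corresponding rows of Table \ref{tab:main}.

\section{Preliminaries}\label{sec:prelim}

Background on Clifford algebras and spinors can be found in \cite{LM89,BFGK91}.

\subsection{The Spin Representation}\label{sec:fock}

On a Euclidean space $(T,g)$ we use the relation $u\cdot v+v\cdot u=-2g(u,v)$ and identify vectors with covectors. A skew endomorphism $B$ is identified with the $2$-form $g(B\,\cdot,\cdot)$, so that
\[
(u\wedge v)w=g(u,w)v-g(v,w)u,\qquad [B,u\wedge v]=Bu\wedge v+u\wedge Bv .
\]
Its spin lift $\widetilde B$ is one half of Clifford multiplication by this form. Thus $u\wedge v$ lifts to $\frac12u\cdot v$ when $u\perp v$, and $[\widetilde B,u\,\cdot\,]=(Bu)\,\cdot\,$.

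Suppose that $T=\R\xi\oplus W$ orthogonally, with $|\xi|=1$, and that $\varphi$ is an orthogonal complex structure on $W$, extended by $\varphi\xi=0$. Put $L=\{u+i\varphi u: u\in W\}$, so that $\varphi=-i$ on $L$. The spinor module is $\Sigma=\Lambda^\bullet L$, with
\[
z\cdot\psi=z\wedge\psi,\qquad \bar z\cdot\psi=-2\,\bar z\ip\psi\quad(z\in L),\qquad \xi\cdot\psi=(-1)^{\deg\psi}\,i\psi .
\]
The contraction uses the complex bilinear extension of $g$. In even dimensions $\xi$ is omitted. In odd dimensions the other Clifford module is obtained by changing the sign of Clifford multiplication, which changes the signs of $A$ and $\omega$.

\begin{lemma}\label{lem:fock}
\begin{enumerate}[(i)]
\item Let $u\in W$ be a unit vector, and complete $z=u+i\varphi u$ to a Hermitian orthogonal basis of $L$. Then $u\cdot\varphi u$ acts by $-i$ on the monomials containing $z$, and by $i$ on the others.
\item For $B\in\mathfrak u(W)$ we have $\widetilde B=B_*-\frac12\tr(B|_L)$, where $B_*$ is the natural action on $\Lambda^\bullet L$.
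\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $u\cdot\varphi u=i(1+\frac12z\cdot\bar z)$ and $g(z,\bar z)=2$. It gives (ii) for the elements $B=u\wedge\varphi u$, and these span $\mathfrak u(W)$.
\end{proof}

As in \cite{FK90,AHL23}, a spinor is \emph{associated} to $(\xi,\varphi)$ if it lies in the sum of the two spaces
\[
\{\psi : u\cdot\varphi u\cdot\psi=\pm\,\xi\cdot\psi\text{ for all unit }u\in W\}.
\]
By Lemma \ref{lem:fock}(i), this sum is $\Lambda^0L\oplus\Lambda^{\mathrm{top}}L$.

\subsection{Invariant Spinors and Their Derivatives}

Each group $G$ in Table \ref{tab:main} acts linearly on a Euclidean space $(\R^N,\langle\,,\rangle)$. Fix a unit vector $p$, with isotropy algebra $\mathfrak h$, and an invariant metric $g$ on the unit sphere. Put $T=p^\perp$. A connected cover of $G$ acts on the spinor bundle, and its isotropy group is connected because the sphere is simply connected. Evaluation at $p$ therefore identifies the invariant spinors with
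\[
\Sinv=\{\psi\in\Sigma:\widetilde B\psi=0\text{ for all }B\in\mathfrak h\subseteq\mathfrak{so}(T,g)\}.
\]
Its dimension does not depend on $g$. Indeed, if $g'=g(P\,\cdot,\cdot)$ is another invariant metric, then $\sqrt P$ is an $\mathfrak h$-equivariant isometry $(T,g')\to(T,g)$.

We differentiate by means of the following version of Nomizu's formula \cite{Nom54}.

\begin{lemma}\label{lem:nomizu}
Let $u\mapsto K_u$ be a linear map $T\to\mathfrak g$ with $K_up=u$. There is a unique linear map $\Lambda\colon T\to\mathfrak{so}(T,g)$ such that
\begin{equation}\label{eq:torsion}
\Lambda(u)v-\Lambda(v)u=K_uv-K_vu .
\end{equation}
At $p$, the derivative $\nabla_u$ acts by $\Lambda(u)$ on invariant tensors and by $\widetilde{\Lambda(u)}$ on invariant spinors.
\end{lemma}

\begin{proof}
Regard $K_u$ as the Killing field $x\mapsto K_ux$, and set $\Lambda(u)=(\nabla K_u)_p$. This is skew, and both sides of \eqref{eq:torsion} equal the bracket of vector fields $[K_v,K_u]$ at $p$. The difference of two solutions defines a trilinear form that is symmetric in the first two arguments and skew in the last two, so it vanishes. Finally, the Lie derivative along a Killing field $K$ is $\nabla_K-\nabla K$ on tensors and $\nabla_K-\widetilde{\nabla K}$ on spinors \cite{Kos72}, and it annihilates invariant ones.
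\end{proof}

\subsection{The Levi-Civita Connection of the Hopf Metrics}\label{sec:hopf}

The groups $\SU(n+1)$, $\Sp(n)$ and $\Spin(9)$ admit a common description, with
\[
(d,\kappa)=\big(1,\tfrac{n+1}{n}\big),\quad(3,1),\quad\big(7,\tfrac12\big)
\]
respectively. There is an orthogonal splitting $\R^N=\R p\oplus\V\oplus\Hc$, an orthonormal basis $e_1,\dots,e_d$ of $\V$, and anticommuting orthogonal complex structures $J_1,\dots,J_d$ on $\Hc$, extended by zero. With $e_0=p$ and $J_0=-\Id_{\Hc}$, the Lie algebra $\mathfrak g$ contains the elements
\begin{equation}\label{eq:K}
K_X=-\sum_{\nu=0}^de_\nu\wedge J_\nu X\quad(X\in\Hc),\qquad K_{e_j}=e_0\wedge e_j+(\kappa-1)J_j+e_k\wedge e_l .
\end{equation}
The wedges here refer to the Euclidean metric. The last term is present only for $d=3$, in which case $(j,k,l)$ is a cyclic permutation of $(1,2,3)$ and $J_jJ_k=J_l$. The letters $X,Y$ will always denote vectors in $\Hc$. Note that
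\begin{equation}\label{eq:KX}
K_Xe_\nu=-J_\nu X,\qquad K_XY=\sum_{\nu=0}^d\langle J_\nu X,Y\rangle e_\nu .
\end{equation}

For $\Spin(9)$ this description is Lemma \ref{lem:spin9}. For the other two groups, let $p$ be the first standard basis vector of $\C^{n+1}$ or $\Hq^n$, and let $\Hc$ consist of the vectors with first coordinate zero. Take $q_1=i$ and, in the quaternionic case, complete it to orthonormal imaginary units with $q_1q_2=q_3$. Put $e_j=pq_j$ and $J_jX=-Xq_j$. Then $K_X$ is the matrix $Xp^*-pX^*$, while $K_{e_j}$ is $\diag(i,-\frac in,\dots,-\frac in)$ or $\diag(q_j,0,\dots,0)$. These do lie in $\mathfrak g$.

For $t_1,\dots,t_d>0$, let $g_t$ be the metric on $T=\V\oplus\Hc$ that is Euclidean on $\Hc$ and for which the vectors $\xi_j=e_j/t_j$ are orthonormal and orthogonal to $\Hc$. The metrics in the main theorem are the metrics $r^2g_t$ of Table \ref{tab:metrics}. We compute with $r=1$; restoring $r$ divides $\alpha$ and the coefficients of the spinorial equations by $r$.

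\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The Invariant Metrics in the Form $r^2g_t$}\label{tab:metrics}
\begin{tabular}{|l||l|l|l|}\hline
$G$ & Metric & $r^2$ & $r^2t_j^2$\\ \hline
$\SU(n+1)$ & $g_{a,b}$ & $2b$ & $a(n+1)/n$\\
$\Sp(n)$ & $g_{\vec a}$ & $2a_4$ & $a_j$\\
$\Sp(n)\Sp(1)$ & $g_{a,b}$ & $8b(n+1)$ & $8a(n+1)/(n+3)$\\
$\Sp(n)\U(1)$ & $g_{a,b,c}$ & $8c(n+1)$ & $8a(n+1)/(n+3)$ for $j=1$; \ $4b(n+1)$ for $j=2,3$\\
$\Spin(9)$ & $g_{a,b}$ & $8b$ & $2a$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
These are the parameters of \cite{AHL23}. There the squared length of a vector $u$ in an isotropy summand is the corresponding parameter times $B_0(K_u):=-\Re\tr K_u^2$. For $\Spin(9)$ the trace is taken in $\R^9$, and is half the trace in $\R^{16}$. For the two product groups, $B_0$ is replaced by the form $4(n+1)B_0(K)+8|q|^2$ on $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, and $K_{e_j}$ is replaced by $\frac2{n+3}(K_{e_j},-\frac{n+1}2q_j)$ whenever $(0,q_j)\in\mathfrak g$.
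\end{remark}

From now on, wedges in $T$ refer to $g_t$. Put $\mu_j=(t_k^2+t_l^2-t_j^2)/(t_1t_2t_3)$ if $d=3$, and $\mu_j=0$ otherwise.

\begin{proposition}\label{prop:connection}
For an invariant metric $g_t$, the map $\Lambda$ is given by
\begin{equation}\label{eq:Lambda}
\Lambda(X)=-\sum_{j=1}^dt_j\,\xi_j\wedge J_jX,\qquad
\Lambda(\xi_j)=\Big(\frac\kappa{t_j}-t_j\Big)J_j+\mu_j\,\xi_k\wedge\xi_l .
\end{equation}
\end{proposition}

\begin{proof}
These operators are skew, so it suffices to check \eqref{eq:torsion}. On $(X,Y)$ both sides equal $2\sum_{j}\langle J_jX,Y\rangle e_j$. On $(\xi_j,X)$ both equal $\frac{\kappa}{t_j}J_jX$. On $(\xi_j,\xi_k)$ both vanish unless $d=3$, in which case both equal $(\mu_j+\mu_k)\xi_l=\frac{2t_l}{t_jt_k}\xi_l$.
\end{proof}

In the remainder of this section $d\in\{1,3\}$. We take $\xi=\xi_1$, with $\varphi=J_1$ if $d=1$ and $\varphi=J_1+\xi_2\wedge\xi_3$ if $d=3$. This defines an invariant almost contact metric structure. Recall that such a structure is \emph{$\alpha$-Sasakian} if and only if $\nabla_u\varphi=\alpha\,u\wedge\xi$ for all $u$.

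\begin{corollary}\label{cor:sasaki}
If $d=1$, or if $d=3$ and $t_2=t_3=1$, then $(\xi,\varphi)$ is $\alpha$-Sasakian with $\alpha=t_1$.
\end{corollary}

\begin{proof}
We have $\nabla_u\varphi=-[\varphi,\Lambda(u)]$. The operator $\varphi$ commutes with $\Lambda(\xi_1)$ and, if $d=3$, with $\xi_2\wedge J_2X+\xi_3\wedge J_3X$; in that case also $\mu_2=\mu_3=t_1$. So for $u\perp\xi$, formula \eqref{eq:Lambda} reads $\Lambda(u)=-t_1\xi\wedge\varphi u$ up to a term commuting with $\varphi$. Hence $\nabla_u\varphi=t_1\xi\wedge\varphi^2u=t_1u\wedge\xi$.
\end{proof}

For $t=(1,1,1)$, cyclic permutation gives the $3$-Sasakian structure $(\xi_j,\varphi_j=J_j+\xi_k\wedge\xi_l)$ of the round sphere. Its fundamental forms are $\Phi_j=g(\cdot,\varphi_j\,\cdot)=-\varphi_j$.

\begin{corollary}\label{cor:gks}
Let $\psi\neq0$ be an invariant spinor, and suppose that there are signs $\varepsilon_j$ with
\begin{equation}\label{eq:FK}
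X\cdot J_jX\cdot\psi=\varepsilon_j\,\xi_j\cdot\psi\qquad\text{for all unit }X\in\Hc\text{ and }j=1,\dots,d.
\end{equation}
If $d=3$, suppose also that $\xi_k\cdot\xi_l\cdot\psi=\xi_j\cdot\psi$. Then $\psi$ is a generalized Killing spinor, with the following eigenvalues on $\Hc$ and on $\xi_j$:
\begin{equation}\label{eq:eigen}
\lambda_{\Hc}=\frac12\sum_j\varepsilon_jt_j,\qquad
\lambda_j=\varepsilon_j\,\frac{\dim\Hc}4\Big(\frac\kappa{t_j}-t_j\Big)+\frac{\mu_j}2 .
\end{equation}
\end{corollary}

\begin{proof}
Multiplying \eqref{eq:FK} by $\xi_j\cdot X$ gives $\xi_j\cdot J_jX\cdot\psi=-\varepsilon_jX\cdot\psi$. Summing \eqref{eq:FK} over an orthonormal basis of $\Hc$ gives $4\widetilde{J_j}\psi=\varepsilon_j(\dim\Hc)\,\xi_j\cdot\psi$. Now insert both identities in the lift of \eqref{eq:Lambda}.
\end{proof}

\section{Classical Spheres, Part I: The Real and Complex Cases}\label{sec:RC}

\subsection{The Groups $\SO(n+1)$ and $\U(n+1)$}

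\begin{theorem}
For these groups, $\Sinv=0$.
\end{theorem}

\begin{proof}
The isotropy algebra contains an element $u\wedge v$ with $u,v$ orthonormal; in the unitary case take $X\wedge J_1X$. Its lift $\frac12u\cdot v$ is invertible.
\end{proof}

\subsection{The Group $\SU(n+1)$}

\begin{theorem}\label{thm:su}
On $(\SU(n+1)/\SU(n),g_{a,b})$ we have $\Sinv=\Lambda^0L\oplus\Lambda^nL$. Each summand is spanned by a generalized Killing spinor, with
\[
\lambda_{\Hc}=\varepsilon\,\frac{\sqrt{a(n+1)}}{4b\sqrt n},\qquad
\lambda_1=\varepsilon\,\frac{(2b-a)\sqrt{n(n+1)}}{4b\sqrt a},
\]
where $\varepsilon=1$ and $\varepsilon=(-1)^{n+1}$ respectively. The eigenvalues differ unless the metric is round. Both spinors are associated to $(\xi,\varphi)$, which is $\alpha$-Sasakian with $\alpha=\frac{\sqrt{a(n+1)}}{2b\sqrt n}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:fock}(ii), $\SU(n)$ acts on $\Lambda^\bullet L$ in the natural way. The only monomials fixed by its diagonal torus are those of degree $0$ and $n$, and these are fixed by the whole group. By Lemma \ref{lem:fock}(i) they satisfy \eqref{eq:FK} with the stated signs. Corollaries \ref{cor:sasaki} and \ref{cor:gks} give
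\[
\alpha=\frac{t_1}r,\qquad\lambda_{\Hc}=\varepsilon\,\frac{t_1}{2r},\qquad\lambda_1=\varepsilon\,\frac{n+1-nt_1^2}{2rt_1}.
\]
The last two agree only for $t_1=1$. It remains to substitute from Table \ref{tab:metrics}.
\end{proof}

\section{Classical Spheres, Part II: The Quaternionic Case}\label{sec:H}

\subsection{The Invariant Spinors on $S^{4n-1}$}

Let $X_1,\dots,X_{n-1}$ be a quaternionic orthonormal basis of $\Hc$. Then $L$ has the basis
\[
y=\xi_2+i\xi_3,\qquad z_s=X_s+iJ_1X_s,\qquad w_s=J_2X_s+iJ_3X_s\qquad(1\le s\le n-1).
\]
We omit wedge signs in $\Sigma$, and put
\[
\sigma=\sum_sz_sw_s=J_2+iJ_3=-(\Phi_2+i\Phi_3)|_{\Hc}.
\]
Written in this basis, the module $\Sigma$ does not depend on $t$.

\begin{theorem}\label{thm:sp}
For $G=\Sp(n)$, the spinors $\sigma^m$ and $y\sigma^m$ with $0\le m\le n-1$ form a basis of $\Sinv$. On this space $\xi_k\cdot\xi_l=\xi_j$.
\end{theorem}

\begin{proof}
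The isotropy group $\Sp(n-1)$ fixes $\V$ and consists of the isometries of $\Hc$ commuting with the $J_j$. It lies in $\SU(W)$, so it acts naturally on $\Lambda^\bullet L$ and fixes $y$ and $\sigma$. For unit $X$, its Lie algebra contains
\begin{equation}\label{eq:torus}
X\wedge J_jX-J_kX\wedge J_lX .
\end{equation}
For $X=X_s$ and $j=1$, this element multiplies $z_s$ by $-i$ and $w_s$ by $i$, and kills the other basis vectors. An invariant spinor is therefore a combination of square-free monomials in $y$ and the commuting products $z_sw_s$. It is also fixed by permutations of the $X_s$, so it involves these products only through their elementary symmetric polynomials $\sigma^m/m!$.

By Lemma \ref{lem:fock}(i), $\xi_2\cdot\xi_3$ and $\xi_1$ both act by $i$ on $\sigma^m$ and by $-i$ on $y\sigma^m$. Thus $\xi_1\cdot\xi_2\cdot\xi_3=-1$ on $\Sinv$, which gives the last claim.
\end{proof}

The group $\Sp(n)\Sp(1)$ acts by $(M,q)x=Mxq^{-1}$. Its isotropy algebra is spanned by $\mathfrak{sp}(n-1)$ and the maps $x\mapsto K_{e_j}x-xq_j$, which act on $T$ as
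\[
D_j=J_j+2\,\xi_k\wedge\xi_l,\qquad [D_j,D_k]=2D_l .
\]
For $\Sp(n)\U(1)$ only $D_1$ is added.

\begin{theorem}\label{thm:spK}
For $G=\Sp(n)\U(1)$, the space $\Sinv$ is zero if $n$ is odd. If $n$ is even it has the basis $\sigma^{n/2}$, $y\sigma^{n/2-1}$, and none of its non-zero elements is associated to $(\xi,\varphi)$. For $G=\Sp(n)\Sp(1)$, it is a line if $n=2$ and zero otherwise.
\end{theorem}

\begin{proof}
The operator $D_1$ multiplies $z_s,w_s$ by $-i$ and $y$ by $-2i$, so its trace on $L$ is $-2ni$. By Lemma \ref{lem:fock}(ii), both $\sigma^m$ and $y\sigma^{m-1}$ have weight $n-2m$ for $-i\widetilde{D_1}$. This gives the stated basis. Its degrees $n$ and $n-1$ lie strictly between $0$ and $\dim L=2n-1$.

The $D_j$ commute with $\mathfrak{sp}(n-1)$, so the space in Theorem \ref{thm:sp} is an $\mathfrak{sl}_2$-module. The number of its trivial summands is the multiplicity of the weight $0$ minus that of the weight $2$. This is $0-0$ for odd $n$, it is $2-1$ for $n=2$, and it is $2-2$ for even $n>2$.
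\end{proof}

\subsection{Generalized Killing Spinors on $S^7$}

Let $n=2$. Let $\psi_0\in\Sigma$ span the $\Sp(2)\Sp(1)$-invariant line, and put $\psi_j=\xi_j\cdot\psi_0$. These four elements define $\Sp(2)$-invariant spinors for every $t$.

\begin{theorem}\label{thm:S7}
The spinors $\psi_0,\dots,\psi_3$ are linearly independent generalized Killing spinors for $g_t$, with
\[
\lambda_{\Hc}=\tfrac12(\varepsilon_1t_1+\varepsilon_2t_2+\varepsilon_3t_3),\qquad
\lambda_j=\varepsilon_j\Big(\frac1{t_j}-t_j\Big)+\frac{t_k^2+t_l^2-t_j^2}{2t_1t_2t_3},
\]
where $\varepsilon_j=-1$ for $\psi_0$ and $\psi_j$, and $\varepsilon_j=1$ for the other two. Furthermore:
\begin{enumerate}[(i)]
\item For generic $t$, each of the four has four eigenvalues.
\item If $t_2=t_3$, then $\psi_0,\psi_1$ are $\Sp(2)\U(1)$-invariant and generically have three eigenvalues.
\item If $t_1=t_2=t_3$, then $\psi_0$ has two eigenvalues, except that it is a Killing spinor for $t_1^2=\frac15$.
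\end{enumerate}
\end{theorem}

\begin{proof}
On $\Sp(2)$-invariant spinors we have $\widetilde{D_j}=\widetilde{J_j}+\xi_j$, so $\widetilde{J_j}\psi_0=-\xi_j\cdot\psi_0$. Since $\widetilde{J_j}$ commutes with $\xi_1,\xi_2,\xi_3$, each of the four spinors satisfies $\widetilde{J_j}\psi=\varepsilon_j\xi_j\cdot\psi$ with the stated signs. They are thus joint eigenvectors of the operators $\xi_j\cdot\widetilde{J_j}$ with different sign patterns, and so are independent. We also see that $\widetilde{D_1}$ kills $\psi_0$ and $\psi_1$.

As $\dim\Hc=4$, we have $J_j=X\wedge J_jX+J_kX\wedge J_lX$ for every unit $X$. The difference \eqref{eq:torus} of the two summands kills invariant spinors, so $\widetilde{J_j}\psi=X\cdot J_jX\cdot\psi$. Hence \eqref{eq:FK} holds, and Corollary \ref{cor:gks} gives the eigenvalues.

Each eigenvalue is a linear form in $t$ plus a function homogeneous of degree $-1$. The linear parts $\frac12\sum\varepsilon_jt_j$ and $-\varepsilon_jt_j$ are pairwise different, so the eigenvalues are different rational functions. This proves (i). In (ii) we have $\varepsilon_2=\varepsilon_3$ and $\lambda_2=\lambda_3$, and the three remaining linear parts $\varepsilon_2t_2-\frac12t_1$, $t_1$, $-\varepsilon_2t_2$ are still different. In (iii) the eigenvalues are $-\frac32t_1$ and $t_1-\frac1{2t_1}$.
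\end{proof}

\subsection{The Group $\Sp(n)\U(1)$}

Here $t_2=t_3$. The structure $(\xi,\varphi)$ is invariant, because $D_1$ kills $\xi$ and commutes with $\varphi$. Table \ref{tab:metrics} gives $t_2^2=\frac b{2c}$ and $\frac{t_1}r=\frac a{2c\Omega}$. By Corollary \ref{cor:sasaki}, the structure is therefore $\alpha$-Sasakian when $\alpha=\frac a{b\Omega}=\frac a{2c\Omega}$. The next result completes item (4), in a sharper form.

\begin{theorem}\label{thm:u1}
Let $n>2$ be even. A non-zero $\Sp(n)\U(1)$-invariant spinor is a generalized Killing spinor if and only if $t=(1,1,1)$ and the spinor is a multiple of $\sigma^{n/2}+n\,y\sigma^{n/2-1}$. In that case it is a Killing spinor.
\end{theorem}

\begin{proof}
Write $n=2m$, so that $2\le m\le n-2$, and let $\psi=\beta\sigma^m+\gamma\,y\sigma^{m-1}$. Put $z=z_s$ and $w=w_s$ for any $s$. Since $J_1z=-iz$, $J_2z=\bar w$ and $J_3z=i\bar w$, formula \eqref{eq:Lambda} gives, on invariant spinors,
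\[
2\nabla_z=it_1\,\xi_1\cdot z-t_2\,y\cdot\bar w,\qquad
2\nabla_{\bar z}=-it_1\,\xi_1\cdot\bar z-t_2\,\bar y\cdot w,\qquad
2\nabla_y=(t_2^{-1}-t_2)\,\sigma+\mu_2\,y .
\]
We have $\bar z\cdot\sigma^m=-4m\,w\sigma^{m-1}$, $\bar w\cdot\sigma^m=4m\,z\sigma^{m-1}$ and $\bar y\cdot y\sigma^{m-1}=-4\sigma^{m-1}$. Therefore
\begin{equation}\label{eq:horizontal}
\begin{aligned}
2\nabla_z\psi&=t_1\,z\cdot\psi+2(2mt_2\beta-t_1\gamma)\,zy\sigma^{m-1},\\
2\nabla_{\bar z}\psi&=t_1\,\bar z\cdot\psi+4(2mt_1\beta-t_2\gamma)\,w\sigma^{m-1},
\end{aligned}
\end{equation}
where
\[
z\cdot\psi=\beta\,z\sigma^m+\gamma\,zy\sigma^{m-1},\qquad
\bar z\cdot\psi=-4m\beta\,w\sigma^{m-1}+4(m-1)\gamma\,yw\sigma^{m-2}.
\]
The four forms occurring here are non-zero, because $2\le m\le n-2$.

Suppose that $\psi\neq0$ is a generalized Killing spinor. Its endomorphism $A$ is determined by $\psi$, and so commutes with $\Sp(n-1)$. This group acts trivially on $\V$ and irreducibly on $\Hc$. Hence the symmetric map $A$ preserves $\V$ and is a scalar $\lambda$ on $\Hc$. The odd part of the first equation in \eqref{eq:horizontal} and the even part of the second give $(2\lambda-t_1)\beta=(2\lambda-t_1)\gamma=0$. So $2\lambda=t_1$, and \eqref{eq:horizontal} reduces to
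\[
t_1\gamma=2mt_2\beta,\qquad t_2\gamma=2mt_1\beta .
\]
It follows that $\beta\ne0$, $t_1=t_2$ and $\gamma=2m\beta$. The component of $2\nabla_y\psi$ of degree $2m+2$ is $(t_2^{-1}-t_2)\beta\sigma^{m+1}$, and $\sigma^{m+1}\neq0$. Since $A(y)\cdot\psi$ has no such component, $t_2=1$.

Conversely, let $t=(1,1,1)$ and $\gamma=2m\beta$. Then $\nabla_X\psi=\frac12X\cdot\psi$ by \eqref{eq:horizontal}, and $\nabla_{\xi_j}\psi=\frac12\xi_k\cdot\xi_l\cdot\psi=\frac12\xi_j\cdot\psi$ by \eqref{eq:Lambda}.
\end{proof}

\begin{remark}
The same formulas give the $3$-$(\alpha,\delta)$-Sasaki structures and deformed Killing spinors recorded in \cite{AHL23} for $\Sp(n)$. Let $n$ be arbitrary, and let $t_1=t_2=t_3=\alpha=1/\delta$. By \eqref{eq:Lambda}, $d\xi_j=2\alpha\Phi_j+2(\alpha-\delta)\xi_k\wedge\xi_l$, which is the defining equation of \cite{AD20}. The identities \eqref{eq:horizontal} hold for all $0\le m\le n$. Together with \eqref{eq:Lambda}, they show that $\psi=\sigma^m+2m\,y\sigma^{m-1}$ satisfies
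\[
\nabla_u\psi=\frac\alpha2\,u\cdot\psi+\frac{\alpha-\delta}2\sum_jg(\xi_j,u)\,\Phi_j\cdot\psi .
\]
For $\alpha=\delta=1$ these are the Killing spinors of \cite{Hof22}, in our normalization.
\end{remark}

\section{Exceptional Spheres}\label{sec:exc}

Let $\Delta=\R^8$ be a real spinor module of $\R^7$. Recall that $\G_2\subset\Spin(7)$ is the stabilizer of a unit spinor $\phi\in\Delta$. It acts transitively on $S^6\subset\R^7$, with isotropy group $\SU(3)$ acting on the tangent space as on $\C^3$.

\subsection{$S^6=\G_2/\SU(3)$}

\begin{theorem}
The space $\Sinv$ has a basis of two Killing spinors, with constants $\frac12$ and $-\frac12$ on the unit sphere.
\end{theorem}

\begin{proof}
The torus argument of Theorem \ref{thm:su} gives $\dim\Sinv=2$. By the spinorial Gauss formula (see \cite{BGM05}), the spinor bundle is equivariantly $S^6\times(\Delta\otimes\C)$, with $u\cdot\psi=ux\psi$ at the point $x$ and $\nabla_u=\partial_u+\frac12u\,\cdot\,$. Here juxtaposition denotes Clifford multiplication in $\R^7$. The sections $x\mapsto\phi$ and $x\mapsto x\phi$ are $\G_2$-invariant, and
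\[
\nabla_u\phi=\tfrac12u\cdot\phi,\qquad\nabla_u(x\phi)=u\phi-\tfrac12u\phi=-\tfrac12u\cdot(x\phi).\qedhere
\]
\end{proof}

\subsection{$S^7=\Spin(7)/\G_2$}

\begin{theorem}
The space $\Sinv$ is spanned by one Killing spinor.
\end{theorem}

\begin{proof}
Take $p=\phi$. The map $u\mapsto u\phi$ is a $\G_2$-equivariant isometry $\R^7\to T$, so $T$ is irreducible and its real spinor module is $\Delta=\R\phi\oplus T$. Hence $\Sinv$ is spanned by a real unit spinor $\psi$. Since $T\cdot\psi=\psi^\perp$, we can write $\nabla_u\psi=A(u)\cdot\psi$ for a unique $A\in\End(T)$, which commutes with $\G_2$. As $\dim T$ is odd, $A$ has a real eigenvalue $\lambda$, and irreducibility gives $A=\lambda\Id$. A Killing spinor in dimension $7$ forces the scalar curvature to be $168\lambda^2$ \cite{BFGK91}, so $\lambda=\pm\frac12$ on the unit sphere.
\end{proof}

\begin{remark}
By the standard correspondences \cite{BFGK91,ACFH15}, these Killing spinors define a nearly K\"ahler structure on $S^6$ and a nearly parallel $\G_2$-structure on $S^7$. Likewise, the generalized Killing spinor in Theorem \ref{thm:S7}(iii), scaled to be real, defines a cocalibrated $\G_2$-structure.
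\end{remark}

\subsection{$S^{15}=\Spin(9)/\Spin(7)$}\label{sec:spin9}

Let $\Hc=\Delta$, and let $J_1,\dots,J_7$ be Clifford multiplication by an orthonormal basis $e_1,\dots,e_7$ of $\V=\R^7$. On $\R^{16}=\R p\oplus\V\oplus\Hc$, define $K_X$ and $K_{e_j}=e_0\wedge e_j-\frac12J_j$ by \eqref{eq:K}.

For unit $X$, the eight vectors $J_\nu X$ form an orthonormal basis of $\Hc$, so $K_X^2=-\Id$ by \eqref{eq:KX}. Thus $X\mapsto K_X$ makes $\R^{16}$ the irreducible module of the Clifford algebra $Cl(\Hc)\cong\End(\R^{16})$. For $B\in\mathfrak{so}(\Hc)$, write $\widehat B$ for its lift to this module. Under the usual isomorphism $Cl_8\cong Cl_9^0$, the $K_X$ and the $\widehat B$ span $\mathfrak{spin}(9)$ in its spin representation, which is the one defining the action on $S^{15}$.

\begin{lemma}\label{lem:spin9}
We have $K_{e_j}=\frac12\widehat{J_j}\in\mathfrak{spin}(9)$. The isotropy algebra $\mathfrak h$ is spanned by the elements $e_j\wedge e_k+\frac12J_jJ_k$ with $1\le j<k\le7$, and every $B\in\mathfrak h$ satisfies $B=\widehat{B|_{\Hc}}$.
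\end{lemma}

\begin{proof}
By \eqref{eq:KX},
\[
[K_{e_j},K_X]e_\nu=\tfrac12J_jJ_\nu X+\delta_{\nu0}J_jX+\delta_{\nu j}X=-\tfrac12J_\nu J_jX=\tfrac12K_{J_jX}e_\nu .
\]
The operators $[K_{e_j},K_X]$ and $\frac12K_{J_jX}$ are skew and exchange $\R p\oplus\V$ with $\Hc$, so they are equal. Hence $K_{e_j}-\frac12\widehat{J_j}$ commutes with $Cl(\Hc)$. It is therefore scalar, and being skew it vanishes.

The commutator $[K_{e_j},K_{e_k}]=e_j\wedge e_k+\frac12J_jJ_k$ is consequently the lift of $\frac14[J_j,J_k]=\frac12J_jJ_k$. These $21$ independent elements kill $p$, and $\dim\mathfrak h=36-15=21$.
\end{proof}

In particular Proposition \ref{prop:connection} applies, with all $t_j$ equal to a single number $t$. As the spinor module of $T=\V\oplus\Hc$ we take
\[
\Sigma=\Hom(\Hc,\R^{16})\otimes\C,\qquad X\cdot f=K_Xf,\qquad\xi_j\cdot f=\tau fJ_j,
\]
where $\tau=1$ on $\Hc$ and $\tau=-1$ on $\R p\oplus\V$. The Clifford relations hold because $\tau$ anticommutes with $K_X$, and the dimension is $2^7$, as required. Vectors act skew-adjointly for the Hermitian product $\langle f,f'\rangle=\frac18\tr(f'^*f)$.

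\begin{theorem}
The space $\Sinv$ is spanned by the inclusion $\psi\colon\Hc\to\R^{16}$, which has unit length. Its $3$-form is $\omega=-\sum_j\xi_j\wedge J_j$, and it satisfies \eqref{eq:spin9}.
\end{theorem}

\begin{proof}
Let $B=e_j\wedge e_k+\frac12J_jJ_k$. By Lemma \ref{lem:spin9}, its horizontal part lifts to $f\mapsto Bf$. Its vertical part lifts to $f\mapsto\frac12\xi_j\cdot\xi_k\cdot f=\frac12fJ_kJ_j=-fB$. So $\Sinv$ is the complexification of the space of $\mathfrak h$-equivariant maps $\Hc\to\R p\oplus\V\oplus\Hc$. The products $J_jJ_k$ generate $Cl_7^0\cong\End(\Hc)$. Hence $\Hc$ is irreducible, has only scalar endomorphisms, and has no non-zero map to the smaller modules $\R p$ and $\V$. This proves the first claim.

Next we evaluate $\omega$ on orthonormal vectors taken from $\V$ and $\Hc$. A product with an odd number of horizontal factors sends $\psi$ to a map with values in $\R p\oplus\V$, which is orthogonal to $\psi$. Three distinct $\xi_j$ give the trace of a product of three distinct $J_j$. This trace vanishes, since conjugation by a fourth changes its sign. In the remaining case, \eqref{eq:KX} gives
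\[
\omega(\xi_j,X,Y)=-\tfrac14\tr_{\Hc}(K_XK_YJ_j)=\tfrac14\sum_{\nu=0}^7\langle J_\nu Y,J_jJ_\nu X\rangle=\tfrac{2-6}4\langle J_jX,Y\rangle ,
\]
because $J_j$ commutes with two of the $J_\nu$ and anticommutes with six. This proves the second claim.

It follows that $X\ip\omega=\sum_j\xi_j\wedge J_jX$ and $\xi_j\ip\omega=-J_j$. Formula \eqref{eq:Lambda} therefore says that
\[
\Lambda(X)=-t\,X\ip\omega,\qquad\Lambda(\xi_j)=\Big(t-\frac1{2t}\Big)\,\xi_j\ip\omega .
\]
Lifting to spinors and restoring $r$ multiplies these coefficients by $\frac1{2r}$. With $r^2=8b$ and $r^2t^2=2a$, this is \eqref{eq:spin9}.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
On maps $f$ with values in $\Hc$, the $2$-form $J_j$ acts by $4K_{e_j}=-2J_j$, so $\omega\cdot f=2\sum_jJ_jfJ_j$. Hence $\omega\cdot\xi_j\cdot\psi=10\,\xi_j\cdot\psi=5(\xi_j\ip\omega)\cdot\psi$, and the vertical part of \eqref{eq:spin9} becomes the equation
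\[
\nabla_{\xi_j}\psi=\frac{a-2b}{40b\sqrt{2a}}\,\omega\cdot\xi_j\cdot\psi
\]
of \cite[\S5.3]{AHL23}. The horizontal equation is written there in a different form, which involves $d\omega$ and has a pole at the round metric $a=4b$. Equation \eqref{eq:spin9} involves $\omega$ alone and holds for all $a,b>0$.
\end{remark}

\end{document}
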